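# Complete interference of topological edge states in minimal time in a quenched Su-Schrieffer-Heeger lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Switching a Su-Schrieffer-Heeger lattice between its topological and gapless phases releases the edge states into the bulk and produces interference patterns. We prove that switching between the same two Hamiltonians can make the two edge states interfere completely, and we determine how long this takes. For $L$ sites, hopping at most $J$ and any fixed dimerization, we construct a spatially uniform quench sequence that acts on the edge modes as a beam splitter of arbitrary ratio. With error $\eta$, its duration obeys $2JT\le L+O(\eta^{-5/3}L^{1/3})$. It gives fringes of visibility approaching one under pumping, and Hong-Ou-Mandel interference without pumping. Conversely, a balanced beam splitter requires $2JT\ge L+0.098\,L^{1/3}-O(1)$, even with independent control of every bond and on-site energy. The minimum time at fixed small error is therefore $L/2J+\Theta(L^{1/3}/J)$. For weakly dimerized chains, four quenches suffice.

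## I. Introduction

Two indistinguishable bosons that meet at a balanced beam splitter leave through the same port [1]. Tambasco *et al.* observed this Hong-Ou-Mandel (HOM) effect for topological boundary states by bringing them together adiabatically [2]. Li, Atalaya and Whaley asked whether topological states can also interfere non-adiabatically [3]. They quenched a pumped Su-Schrieffer-Heeger (SSH) lattice from the topological to the gapless phase and back, and found numerically that interference patterns form in both stages. This leaves open whether quenches can give full contrast between the two edge states, whether the excitations can be returned to the edges of a long chain, and how quickly. Speed matters because loss acts throughout.

The closest earlier results on SSH edge modes are adiabatic. Hu *et al.* obtained a tunable beam splitter and HOM interference from the finite-size splitting of these modes, illustrated for 16 sites in a time $252/J$ [4]. Lang and Büchler proved that edge-to-edge transfer under global control can be achieved in a time $O(L^{1+1/n})$ for every even $n$, with constants that grow with $n$ [5]. Shortcuts to adiabaticity use additional couplings [6]. For general chains, the band velocity gives the estimate $T\approx L/2J$, which can be approached with site-dependent control [7,8]. Time-optimal transfer has also been studied under a different constraint, a bound on the sum of the squared couplings [9].

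In this work we construct a beam splitter that reaches the time $L/2J$ using only the two global settings of Ref. [3]. We also prove that its excess time, of order $L^{1/3}$, is unavoidable for any nearest-neighbor control. To our knowledge neither result was previously known.

Section II states the protocols. Section III treats the pumped lattice and shows that the in-phase patterns of Ref. [3] contain no cross term between the two edges. Section IV treats two excitations. Section V gives the lower bound and its consequence for loss. The proofs are in Methods.

## II. Quench protocols for a pumped non-Hermitian SSH lattice

### A. Model and edge modes

The lattice has $L=2N$ sites, and we write $M=L+1$. Its Hamiltonian is

$$H=\sum_{n=1}^{L-1}J_n\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big)+\varepsilon-i\gamma ,\tag{1}$$

with $J_n=rJ$ for odd $n$ and $J_n=J$ for even $n$. The chain is topological for $0\le r<1$ and gapless at $r=1$. A *protocol* is a piecewise continuous function $r(t)$ on $[0,T]$. Resonant pumping of the end sites with relative phase $\phi$ is described by

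$$i\dot x=Hx+Fe^{-i\varepsilon t}\big(|1\rangle+e^{i\phi}|L\rangle\big).$$

The substitution $x_n=e^{-i\varepsilon t}(-i)^{n-1}u_n$ gives

$$\dot u=(K_r-\gamma)u-iF\big(|1\rangle+\sigma|L\rangle\big),\qquad (K_ru)_n=J_{n-1}u_{n-1}-J_nu_{n+1},\tag{2}$$

where $u_0=u_M=0$ and $\sigma=-i(-1)^Ne^{i\phi}$. The matrix $K_r$ is real and antisymmetric. We work with $u$ from now on. Without pumping, the propagator is $e^{-\gamma T}U$, where $U$ is the orthogonal propagator of $\dot u=K_{r(t)}u$.

With $c=\sqrt{1-r^2}$, the left and right edge modes are

$$a_r=c\sum_{l=0}^{N-1}r^l|2l+1\rangle,\qquad b_r=c\sum_{l=0}^{N-1}r^l|L-2l\rangle .\tag{3}$$

They are orthogonal and have squared norm $1-r^L$. We call a protocol a *$\theta$-splitter with error $\eta$* for these modes if

$$\|Ua_r-\cos\theta\,b_r-\sin\theta\,a_r\|\le\eta\|a_r\|,\qquad \|Ub_r+\cos\theta\,a_r-\sin\theta\,b_r\|\le\eta\|b_r\|.\tag{4}$$

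Thus $\theta=0$ exchanges the edges and $\theta=\pi/4$ is balanced. The error includes all leakage into the bulk.

### B. Edge-mode beam splitter induced by phase switching

Fix a topological value $r_0\in[0,1)$ and put $\mu_0=1-r_0$. The basic sequence is

$$r(t)=\begin{cases}1&\text{for a time } M/4J,\\ r_0&\text{for a time }\theta/(\mu_0J),\\ 1&\text{for a time } M/4J.\end{cases}\tag{5}$$

In the first stage a wide edge mode unfolds into a symmetric packet moving at speed $2J$. The packets from the two ends coincide at the center, where the short topological pulse mixes right and left movers. Because the packets are symmetric, both the transmitted and the reflected parts then fold back into edge modes.

**Theorem 1 (four quenches).** *Let $0\le\theta\le\pi/2$ and $8L^{-1}\ln L\le\delta\le1/2$. Sequence (5) is a $\theta$-splitter for the edge modes at $r=1-\delta$, with error at most*

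$$C\mu_0^{-1}\sqrt{L\delta^3},$$

*where $C$ is an absolute constant. Its duration satisfies $2JT=L+1+2\theta/\mu_0$.*

At $\delta=8L^{-1}\ln L$ the error is $O(L^{-1}\ln^{3/2}L)$. This theorem needs modes that widen with $L$. To handle tightly bound modes, we widen them to about $L^{1/3}$ sites, apply (5), and narrow them again.

**Theorem 2 (any fixed dimerization).** *For each $r_0\in[0,1)$ there are constants $C_0$ and $L_0$ with the following property. If $L\ge L_0$, $0\le\theta\le\pi/2$ and $L^{-2/5}\le\eta\le1$, there is a $\theta$-splitter with error $\eta$ for the edge modes at $r_0$ whose duration satisfies*

$$2JT\le L+C_0\,\eta^{-5/3}L^{1/3}.\tag{6}$$

*It can be taken to be a finite sequence of sudden switches between the two values $r=r_0$ and $r=1$.*

The error and the relative excess time can vanish together. For example, $\eta=L^{-1/5}$ gives $2JT=L+O(L^{2/3})$.

In the optical lattice of Ref. [3], switching the laser phase also changes the overall hopping scale. This only rescales the durations of the topological segments. Theorem 2 therefore applies to the two laser phases used there, with $J$ the gapless hopping.

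## III. Many-excitation interference under end-site pumping

We first identify when the waves from the two ends interfere with each other.

**Proposition 1.** *Start from the empty lattice, and let $u^{(1)}$ and $u^{(L)}$ be the real solutions of $\dot u=(K-\gamma)u+F|1\rangle$ and $\dot u=(K-\gamma)u+F|L\rangle$. For any real time-dependent hoppings, the population under both pumps is*

$$|x_n|^2=\big(u^{(1)}_n\big)^2+\big(u^{(L)}_n\big)^2+2(-1)^N\,u^{(1)}_nu^{(L)}_n\sin\phi .\tag{7}$$

*The same identity holds without pumping for $x(0)=|1\rangle+e^{i\phi}|L\rangle$, with $u^{(1)}$ and $u^{(L)}$ evolved from $|1\rangle$ and $|L\rangle$.*

*Proof.* By Eq. (2), $u$ equals $u^{(1)}+\sigma u^{(L)}$ up to a global phase, and $\operatorname{Re}\sigma=(-1)^N\sin\phi$. ∎

Reference [3] takes $\phi=0$. Its two-end patterns are therefore exactly the sums of the two one-end patterns, at every site and time. Their fringes arise from each wave interfering with itself.

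The protocol of Theorem 2 gives full contrast between the edges. Pump at $r_0$ for a time $t_a$, and let $t_\gamma=\int_0^{t_a}e^{-\gamma t}dt$. Section VII E shows that the state is then proportional to $a_{r_0}+\sigma b_{r_0}$, with relative error

$$\eta_p=O\big(1/(Jt_\gamma)+Jt_a r_0^N\big),$$

where the constant depends on $r_0$. Now switch off the pumps and apply the balanced splitter. By Eq. (4), the left and right amplitudes are proportional to $(1\mp\sigma)/\sqrt2+O(\eta+\eta_p)$. The edge populations are thus

$$P_{\rm left/right}\propto 1\mp(-1)^N\sin\phi+O(\eta+\eta_p).\tag{8}$$

At a dark fringe the amplitude itself is $O(\eta+\eta_p)$, so the visibility is $1-O((\eta+\eta_p)^2)$.

## IV. Two-excitation interference without pumping

Now place exactly one boson in each edge mode, with no interaction between them. Let $\hat a^\dagger$ and $\hat b^\dagger$ create the normalized modes.

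**Corollary 1.** *Conditioned on no loss, a balanced splitter with error $\eta$ takes $\hat a^\dagger\hat b^\dagger|0\rangle$ to a state whose fidelity with*

$$\tfrac12\big(\hat b^{\dagger2}-\hat a^{\dagger2}\big)|0\rangle\tag{9}$$

*is at least $1-8\eta^2$. The probability of finding one boson in each edge mode is at most $8\eta^2$.*

*Proof.* The ideal splitter gives $\frac12(\hat b^\dagger+\hat a^\dagger)(\hat b^\dagger-\hat a^\dagger)|0\rangle$, which is (9). Two bosons created in modes $f$ and $g$ form a state of norm at most $\sqrt2\|f\|\|g\|$. Replacing the two ideal output modes by the actual ones, one at a time, changes the state by at most $2\sqrt2\eta$. Its component orthogonal to (9) is no larger than this. ∎

For distinguishable particles the coincidence probability is $\frac12+O(\eta)$. The suppression in Corollary 1 is therefore HOM interference, and (9) is a NOON state shared between the ends of the chain. For large $L$, Theorems 1 and 2 both make $\eta$ arbitrarily small.

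## V. Minimum duration and surviving population

We next allow much more control than the protocols use. Each bond may carry its own complex time-dependent hopping, subject to $|J_n(t)|\le J$. The on-site energies may be arbitrary functions of time, and local loss and dephasing may be present.

**Theorem 3 (speed limit).** *Let $\omega=(75/32)^{1/3}$. Suppose that a particle starts in the left edge mode at $r_0$ and is found at time $T$ in the right edge mode at $r_0$ with probability at least $P>32/75$. Then*

$$2JT\ge L+\big(\omega-P^{-1/3}\big)(3L)^{1/3}-C_1,\tag{10}$$

*where $C_1$ depends only on $r_0$.*

The coefficient of $L^{1/3}$ exceeds $0.098$ for $P=1/2$ and $0.47$ for $P=1$. The proof uses only the continuity equation. It therefore also covers many bosons with density-density interactions that all start in the left mode, with $P$ the mean fraction transferred.

**Corollary 2.** *Fix $r_0$ and $0<\eta\le1/20$. As $L\to\infty$, the minimum duration of a balanced splitter with error $\eta$ is*

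$$T_{\min}=\frac{L}{2J}+\Theta\!\left(\frac{L^{1/3}}{J}\right).\tag{11}$$

*The same holds for bringing two noninteracting bosons, one from each edge mode, into a common edge mode with any fixed probability in $[0.98,1)$. Both statements hold for two-valued global switching and for arbitrary control of all hoppings $|J_n|\le J$ and on-site energies.*

*Proof.* Theorem 2 and Corollary 1 give the upper bounds. For the splitter, $P\ge(2^{-1/2}-1/20)^2>32/75$, so Theorem 3 applies.

For the bosons, one edge receives both with probability at least $0.49$. If $P$ is the one-particle transfer probability into that edge, then by unitarity the probability that it receives both is at most $2P(1-P)$. Hence $P\ge\frac12-\sqrt{0.005}>32/75$, and Theorem 3 or its mirror image applies. ∎

Uniform loss multiplies the one-particle propagator by $e^{-\gamma T}$. It lowers the total population, as found in Ref. [3], but changes neither the visibility of the splitter nor the conditional state (9). The best probability that both bosons survive a balanced splitter as in Corollary 2 is

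$$e^{-4\gamma T_{\min}}=\exp\!\Big\{-\frac{2\gamma}{J}\big[L+\Theta(L^{1/3})\big]\Big\}.\tag{12}$$

## VI. Discussion and conclusions

Global quenches can make the two SSH edge modes interfere with arbitrarily small error and return the excitations to the edges. The adiabatic schemes [4,5] rely on hybridization of the two modes. Here that hybridization is negligible, and the transport is ballistic. Equation (11) shows that local control can improve neither the leading term of the duration nor the exponent of the correction.

Several ingredients have precedents. Oscillation of edge states between the two ends after a critical quench was found in Ref. [10]. Temporal beam splitters were proposed in Ref. [11], and reflection by a gap-opening pulse was studied in Ref. [12]. The width $L^{1/3}$ is the familiar dispersion scale of ballistic transfer [13,14]. Our widening stage follows a ramp whose rate is a power of the gap, as in Ref. [15].

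The lower bound uses a moving weight, as in maximal-velocity estimates [16]. Exponential weights give only $2JT\ge L-O(L^{1/3})$ at fixed transfer probability. We obtain a positive correction by keeping a gradient term, analogous to the one in Kato's smoothing identity [17], and bounding it with an uncertainty inequality. In particular, the launching and catching times, treated as length independent in Ref. [7], must in total grow with $L$ unless the flight itself is slowed.

The results are asymptotic. We have not determined the optimal coefficient of $L^{1/3}$ or the optimal dependence on $\eta$. The gapless stage is not topologically protected: for a Hermitian perturbation of norm $w$, we guarantee only an additional error of at most $wT$. Whether a disorder-tolerant protocol can attain Eq. (11) remains open.

## VII. Methods

In Secs. A to E we set $J=1$. In Secs. A to D, implied constants are absolute unless stated otherwise.

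### A. Symmetries and error estimate

Let $(\Gamma u)_n=(-1)^{n-1}u_n$ and $(Ru)_n=u_{M-n}$. Then

$$\Gamma K_r\Gamma=RK_rR=-K_r,\qquad \Gamma a_r=a_r,\quad \Gamma b_r=-b_r,\quad Ra_r=b_r.\tag{13}$$

Hence $\Gamma R$ commutes with every propagator and sends $a_r\mapsto-b_r$ and $b_r\mapsto a_r$. The second inequality in (4) therefore follows from the first. If a protocol has propagator $A$, the same protocol run in reverse order has propagator $\Gamma A^{-1}\Gamma$.

For any piecewise smooth curve $v(t)$, Duhamel's formula gives

$$\|Uv(0)-v(T)\|\le\int_0^T\|\dot v-K_{r(t)}v\|\,dt.\tag{14}$$

### B. Flight through the gapless phase

Let $\delta$ be as in Theorem 1. Write $r=1-\delta=e^{-2\kappa}$ and $\beta^2=2\sinh2\kappa$. Then

$$\delta/2\le\kappa\le\delta,\qquad \beta^2\le3\delta,\qquad e^{-\kappa M/2}\le L^{-2},\qquad r^N\le L^{-4}.\tag{15}$$

On odd sites, $a_r(n)=\beta e^{-\kappa n}$. Define

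$$W=e^{MK_1/4},\qquad g_n=\tfrac{\beta}{2}e^{-\kappa|n-M/2|}\quad(1\le n\le L).$$

Then $Rg=g$ and $\|g\|^2\le\cosh\kappa$.

**Lemma 1.** $\|Wa_r-g\|=O(\sqrt{L\delta^3})$.

*Proof.* An orthonormal eigenbasis of $K_1$ is

$$v^q_n=\frac{e^{iqn}-e^{iq'n}}{\sqrt{2M}},\qquad q=\frac{\pi(j+\frac12)}{M},\quad -N\le j<N,$$

where $q'=\pi\operatorname{sgn}q-q$. These vectors vanish at $n=0$ and $n=M$, and their eigenvalues are $-2i\sin q$. Note that $|q|<\pi/2<|q'|<\pi$.

Put $S(\xi)=\operatorname{Re}(1/\sinh\xi)$, and use $1/\sinh\xi=2\sum_{m>0\text{ odd}}e^{-m\xi}$. By (15), extending the geometric sums beyond the chain changes them by $O(\beta\kappa^{-1}L^{-2})=O(\beta\delta)$. Thus

$$\sqrt{2M}\langle v^q,a_r\rangle=\beta S(\kappa+iq)+O(\beta\delta),$$

$$\sqrt{2M}\langle v^q,g\rangle=\frac\beta2\Big[e^{-iqM/2}S\big(\tfrac{\kappa+iq}{2}\big)-e^{-iq'M/2}S\big(\tfrac{\kappa+iq'}{2}\big)\Big]+O(\beta\delta).$$

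The function $1/\sinh\xi-1/\xi$ is analytic for $|\xi|<\pi$ and purely imaginary on the imaginary axis. Therefore $S(\xi)=\operatorname{Re}(1/\xi)+O(|\operatorname{Re}\xi|)$ for $|\xi|\le2$. In particular, the $q'$ term is $O(\beta\delta)$, and

$$\sqrt{2M}\,|\langle v^q,Wa_r-g\rangle|\le\frac{\beta\kappa}{\kappa^2+q^2}\big|e^{-i(M/2)\sin q}-e^{-iMq/2}\big|+O(\beta\delta).$$

Since $|q-\sin q|\le|q|^3/6$, the square of the first term is at most $\beta^2\kappa^2f(q)$, where

$$f(q)=\min\big(4q^{-4},\,M^2q^2/144\big).$$

This function has integral $2M/9$ and total variation $O(M^{4/3})$. The momenta have spacing $\pi/M$, so $M^{-1}\sum_qf(q)=O(M)$. Parseval's identity now gives

$$\|Wa_r-g\|^2=O(\beta^2\kappa^2M+\beta^2\delta^2)=O(L\delta^3).\qquad∎$$

### C. The pulse and proof of Theorem 1

**Lemma 2.** *For $Q=\exp(\theta K_{r_0}/\mu_0)$ and $0\le\theta\le\pi/2$,*

$$\|Qg-\cos\theta\,g-\sin\theta\,\Gamma g\|=O(\delta/\mu_0).$$

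*Proof.* Let $d_n=g_{n+1}-g_n$ for $0\le n\le L$, with $g_0=g_M=0$. In the interior, $|d_n|\le\kappa\max(g_n,g_{n+1})$. The two boundary terms are $O(L^{-2})$. Hence $\|d\|=O(\delta)$.

Setting $J_0=J_L=1$, we have $J_{n-1}-J_n=(-1)^{n-1}\mu_0$, and so

$$K_{r_0}g=\mu_0\Gamma g+e,\qquad e_n=-J_{n-1}d_{n-1}-J_nd_n,\qquad\|e\|\le2\|d\|.$$

By (13), $K_{r_0}\Gamma g=-\mu_0g-\Gamma e$. The curve $v(t)=\cos(\mu_0t)\,g+\sin(\mu_0t)\,\Gamma g$ therefore satisfies

$$K_{r_0}v-\dot v=\cos(\mu_0t)\,e-\sin(\mu_0t)\,\Gamma e .$$

Equation (14) bounds the error by $2\|e\|/\mu_0$. ∎

*Proof of Theorem 1.* The propagator of (5) is $WQW$. Since $\Gamma W\Gamma=RWR=W^{-1}$,

$$\|Wg-b_r\|=\|W\Gamma g-a_r\|=\|Wa_r-g\|.$$

Replace $Wa_r$ by $g$, apply Lemma 2, and use these two equalities. This gives

$$\|WQWa_r-\cos\theta\,b_r-\sin\theta\,a_r\|\le(1+\sqrt2)\|Wa_r-g\|+O(\delta/\mu_0).$$

Lemma 1 completes the proof, because $\delta\le\sqrt{L\delta^3}$ and $\|a_r\|^2\ge1/2$. ∎

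### D. Widening the modes and proof of Theorem 2

**Lemma 3.** *Let $\delta\le\mu_0$ be as in Theorem 1 and let $\tau>0$. There is a finite sequence of switches between $r_0$ and $1$, of duration at most $\tau$, whose propagator $A$ satisfies*

$$\|Aa_{r_0}-a_{1-\delta}\|\le\frac{24}{\tau\delta}+\tau L^{-4}.$$

*Proof.* We first use a continuous ramp. Put $\mu=1-r$ and $\lambda=1/(\tau\sqrt\delta)$, and follow

$$\mu(t)=\big(\mu_0^{-1/2}+\lambda t\big)^{-2}$$

until $\mu=\delta$. This takes a time at most $\tau$. Along the ramp, $\dot r=2\lambda\mu^{3/2}$ and $\ddot r=-3\lambda\mu^{1/2}\dot r$.

Define $\chi_r=c^{-1}\sum_{l=1}^Nl\,r^{l-1}|2l\rangle$. Direct substitution gives

$$K_ra_r=c\,r^N|L\rangle,\qquad K_r\chi_r=\partial_ra_r.\tag{16}$$

Summing the corresponding infinite series,

$$\|\chi_r\|\le\frac{\sqrt{1+r^2}}{(1-r^2)^2}\le\mu^{-2},\qquad
\|\partial_r\chi_r\|\le\frac{r\|\chi_r\|}{1-r^2}+\frac{2\sqrt{1+4r^2+r^4}}{(1-r^2)^3}\le\tfrac52\mu^{-3}.$$

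For the curve $v=a_r+\dot r\chi_r$, Eq. (16) yields

$$\|\dot v-K_rv\|\le|\ddot r|\,\|\chi_r\|+\dot r^2\|\partial_r\chi_r\|+r^N\le8\lambda\mu^{-3/2}\dot r+L^{-4}.$$

The integral is at most $16\lambda\delta^{-1/2}+\tau L^{-4}$. At each endpoint, $\|v-a_r\|\le2\lambda\delta^{-1/2}$. By (14), the ramp has error at most $20/(\tau\delta)+\tau L^{-4}$.

Next cut the ramp into intervals of lengths $h_i\le h=1/(\tau^2\delta)$. Since $K_r$ is affine in $r$, each interval can be replaced by a segment at $r_0$ followed by a segment at $1$, with the same total length and the same $\int K\,dt$. Because $\|K_r\|\le2$, both the old and the new propagator over that interval differ from $1+\int K\,dt$ by at most $2h_i^2$. The total change is at most $4\tau h=4/(\tau\delta)$. ∎

*Proof of Theorem 2.* Apply the sequence of Lemma 3, then (5), then the first sequence in reverse. By Sec. A, the reversed sequence takes $a_{1-\delta}$ to $a_{r_0}$ and $b_{1-\delta}$ to $b_{r_0}$ with the error of Lemma 3. The total error is therefore

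$$O\Big(\mu_0^{-1}\sqrt{L\delta^3}+\frac1{\tau\delta}+\tau L^{-4}\Big),$$

and the duration obeys $2T\le L+1+\pi/\mu_0+4\tau$.

Choose $\delta=c_2\eta^{2/3}L^{-1/3}$ and $\tau=C_2/(\eta\delta)$. For $c_2$ small and $C_2$ large, depending only on $r_0$, the first two terms each contribute at most $\eta/3$.

The range of $\eta$ gives $c_2L^{-3/5}\le\delta\le c_2L^{-1/3}$ and $\tau\le(C_2/c_2)L$. For large $L$, the conditions on $\delta$ thus hold and the third term contributes at most $\eta/3$. Finally, $\tau=(C_2/c_2)\eta^{-5/3}L^{1/3}$, which gives (6). ∎

This construction uses $O(\eta^{-13/3}L^{2/3})$ switches. If $r$ can be varied continuously, the ramps may be kept instead, and only the four quenches of Theorem 1 remain.

### E. Loading the edge modes

Take $r=r_0$, $K=K_{r_0}$ and $\zeta=-\sum_{l=1}^Nr^l|2l\rangle$. Then

$$|1\rangle=c\,a_r+K\zeta,\qquad\|\zeta\|\le r/c .$$

Writing $K=(K-\gamma)+\gamma$ and integrating gives $\big\|\int_0^{t_a}e^{(K-\gamma)t}K\zeta\,dt\big\|\le2\|\zeta\|$. Equation (16) gives $\|e^{Kt}a_r-a_r\|\le t\,r^N$. Hence

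$$\Big\|\int_0^{t_a}e^{(K-\gamma)t}|1\rangle\,dt-c\,t_\gamma a_r\Big\|\le\frac{2r}{c}+t_\gamma t_ar^N .$$

Applying $\Gamma R$ gives the same bound for the other pump. This is the estimate used in Sec. III.

### F. Proof of Theorem 3

Use the time variable $s=2Jt$. The site populations satisfy $\sum_np_n\le1$ and

$$\frac{dp_n}{ds}\le I_{n-1}-I_n,\qquad|I_n|\le y_ny_{n+1},\qquad y_n=\sqrt{p_n}.\tag{17}$$

On-site energies and dephasing do not enter, and loss only lowers $p_n$. The bound on the current $I_n$ is the Cauchy-Schwarz inequality for the one-body density matrix. We set $p_n=0$ outside the chain and sum over all integers.

For real $n$, define

$$\rho=(1+3s)^{1/3},\qquad z_n=\max(n-s+\omega\rho,\,0),\qquad m_k=\sum_nz_n^kp_n .$$

Note that $d\rho/ds=\rho^{-2}$.

*Step 1: growth of the third moment.* Let $G_n=z_{n+1}^3-z_n^3\ge0$. By (17),

$$\frac{dm_3}{ds}\le3\Big(\frac{\omega}{\rho^2}-1\Big)m_2+\sum_nG_ny_ny_{n+1}.$$

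Insert $2y_ny_{n+1}=p_n+p_{n+1}-(y_{n+1}-y_n)^2$. The function $\max(x,0)^3$ has third derivative at most $6$, so $\frac12(G_n+G_{n-1})\le3z_n^2+1$. Its first derivative is convex, so $G_n\ge3z_{n+1/2}^2$. Therefore

$$\frac{dm_3}{ds}\le1+\frac{3\omega m_2}{\rho^2}-\frac32D,\qquad D=\sum_nz_{n+1/2}^2(y_{n+1}-y_n)^2.\tag{18}$$

*Step 2: an uncertainty inequality.* Put $\tilde m=m_3+\frac34m_3^{1/3}+\frac1{16}$. We have

$$\tfrac12\big(z_{n+1/2}^3+z_{n-1/2}^3\big)\le z_n^3+\tfrac34z_n+\tfrac1{16},$$

and $m_1\le m_3^{1/3}$. It follows that $\sum_nz_{n+1/2}^3(y_n+y_{n+1})^2\le4\tilde m$.

Convexity of $\max(x,0)^{3/2}$, summation by parts and the Cauchy-Schwarz inequality give

$$\tfrac52m_{3/2}\le\sum_n\big(z_{n+1/2}^{5/2}-z_{n-1/2}^{5/2}\big)p_n=\sum_nz_{n+1/2}^{5/2}(y_n-y_{n+1})(y_n+y_{n+1})\le2\sqrt{D\tilde m}.$$

Hölder's inequality gives $m_2^3\le m_{3/2}^2m_3\le m_{3/2}^2\tilde m$. Combining the two,

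$$\tfrac32D\ge\frac{75}{32}\,\frac{m_2^3}{\tilde m^2}=\frac{(\omega m_2)^3}{\tilde m^2}.$$

The arithmetic-geometric mean inequality gives $3X/\rho^2\le X^3/\tilde m^2+2\tilde m/\rho^3$ for $X\ge0$. With $X=\omega m_2$, Eq. (18) becomes

$$\frac{dm_3}{ds}\le1+\frac{2}{\rho^3}\Big(m_3+\tfrac34m_3^{1/3}+\tfrac1{16}\Big).\tag{19}$$

*Step 3: comparison.* Let $B=\max(4,m_3(0))$. The initial state decays exponentially from site 1, so $B$ is bounded in terms of $r_0$ alone. Set

$$\bar m=\rho^3+2B\rho^2-B\rho .$$

Then $\bar m(0)>m_3(0)$ and $\bar m\le(1+2B)\rho^3$. The derivative $d\bar m/ds$ exceeds the right side of (19), evaluated at $\bar m$, by

$$\rho^{-3}\Big(B\rho-\tfrac32\bar m^{1/3}-\tfrac18\Big)\ge\rho^{-2}\Big(B-\tfrac32(1+2B)^{1/3}-\tfrac18\Big)>0 .$$

Thus $m_3$ never reaches $\bar m$, and

$$m_3^{1/3}\le\rho+2B/3.\tag{20}$$

*Step 4: arrival.* Let $b$ be the normalized right edge mode, and at time $T$ put $\nu_n=b_ny_n$. The hypothesis implies $\sum_n\nu_n\ge\sqrt P$. Also $z_L\le z_n+(L-n)$ for $n\le L$. Minkowski's inequality in $\ell^{3/2}(\nu)$, followed by the Cauchy-Schwarz inequality, gives

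$$P^{1/3}z_L\le\Big(\sum_n\nu_nz_n^{3/2}\Big)^{2/3}+\Big(\sum_n\nu_n(L-n)^{3/2}\Big)^{2/3}\le m_3^{1/3}+\Big(\sum_nb_n^2(L-n)^3\Big)^{1/3}.$$

The last term is bounded in terms of $r_0$. Using (20), $z_L\ge L-s+\omega\rho$ and $P^{-1/3}<\omega$, we find

$$s\ge L+\big(\omega-P^{-1/3}\big)\rho-C'$$

for a constant $C'$ depending only on $r_0$. In particular $s\ge L-C'$, so $\rho\ge(3L)^{1/3}-(3C')^{1/3}$. Substituting this proves (10). ∎
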